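% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoRunningHeads
\define\bR{\bold R}
\define\Gr{\operatorname{Gr}}

\topmatter
\title Real Whitney stratifications, generic wings,
and the failure of the $(b^*)$ condition\endtitle
\endtopmatter
\document

A regularity condition on a pair of strata $(X,Y)$ lends itself to
induction on dimension if it survives when $X$ is cut by a generic
submanifold containing $Y$. Such submanifolds are called wings.
Teissier \cite{Te1} listed this stability among the properties to be
asked of a notion of equisingularity. For Whitney's condition $(b)$ it
is known as $(b^*)$. In this paper we settle the question whether $(b)$
implies $(b^*)$ for subanalytic strata. The implication is false, even
for a real algebraic hypersurface in $\bR^5$. It is true outside a
subset of $Y$ of codimension at least two, and every real algebraic set
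of codimension at least two occurs as the set where it fails.

For complex analytic strata, $(b)$ implies $(b^*)$ by work of Navarro
Aznar and Teissier (\cite{N}, \cite{Te2}). The real problem was taken up
in 1981 by Navarro Aznar and Trotman \cite{N-T}. They proved that, for
subanalytic strata, Kuo's ratio test $(r)$ and Verdier's condition $(w)$
pass to generic wings, and that $(b)$ implies $(b^*)$ when $\dim Y=1$.
Both $(r)$ and $(w)$ are strictly stronger than $(b)$ for real algebraic
sets \cite{B-T}, and the case $\dim Y\ge2$ was left open; it is recorded
as unknown in the introduction to \cite{J-N-T}. Criteria in terms of the
dimensions of spaces of limits of tangent planes were given by Orro and
Trotman (\cite{O-T}, \cite{O}). Outside the subanalytic category,
Trotman and Valette \cite{T-V} have shown that the implication fails for
a set defined by means of the exponential function.

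In Section 1, we recall the definitions. We give an obstruction to the
regularity of a wing, and a sufficient condition for $(b^*)$ in terms of
the joint limits of secant lines and tangent hyperplanes.

In Section 2, we construct Whitney regular hypersurfaces whose fibers
over $Y$ are hyperplanes carrying a low, steep ridge. The position of
the ridge need not have a limit as its height tends to zero.

In Section 3, we use this freedom to obtain the counterexample (Theorem
3.1). Its simplest form is the hypersurface
$$
x_3\bigl(s^2+|y|^{16}|x|^2+|x|^4\bigr)=|y|^{12}|x|^2s
$$
in $\bR^3\times\bR^2$, where
$$
s=(y_1^2-y_2^2)x_1+2y_1y_2x_2+(y_1^2+y_2^2)x_3.
$$
Near the origin it is Whitney regular along the plane $Y=\{x=0\}$, but no
$C^1$ hypersurface containing $Y$ cuts it transversally off $Y$ in a
Whitney regular pair. No section by a hyperplane containing $Y$ is even
a topologically trivial family over $Y$. We also show that in the theorem
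of Navarro Aznar and Trotman the exponent $1$ in Verdier's inequality
cannot be lowered, even if $(b)$ is assumed as well.

In Section 4, we prove the bound on the set where the implication fails
(Theorem 4.1) and its converse (Theorem 4.2). We conclude by listing all
dimensions in which subanalytic Whitney stratifications necessarily
satisfy $(b^*)$. In particular, $\bR^5$ is the smallest space which
contains a counterexample.

\head \S 1. Background on wings and limits of tangent hyperplanes
\endhead

We use coordinates $(x,y)$ on $\bR^n\times\bR^k$ and put
$$
r=|x|,\qquad u=x/|x|.
$$
Throughout, $Y$ is an open subset of $\{0\}\times\bR^k$, whose points we
denote by $y$, and $X$ is a $C^1$ submanifold of dimension $k+d$ on
which $x\ne0$. The conditions below are local and $C^1$ invariant, so
there is no loss in taking $Y$ to be flat. For a subset $A$ of
$\bR^n\times\bR^k$ we write $A_y=\{x:(x,y)\in A\}$. Normal vectors are
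written $(\xi,\eta)\in\bR^n\times\bR^k$.

A {\it limit pair} of $X$ at $y_0\in Y$ is a limit $(u_0,T)$ of pairs
$(u(p_i),T_{p_i}X)$, where $p_i\in X$ tends to $y_0$.

\definition{Definition 1.1} The pair $(X,Y)$ satisfies $(a)$ at $y_0$ if
$T\supseteq\{0\}\times\bR^k$ for every limit pair $(u_0,T)$ at $y_0$. It
satisfies $(b)$ at $y_0$ if, in addition, $(u_0,0)\in T$ for every such
pair. It satisfies {\it $(a)$ with exponent $e>0$} at $y_0$ if there is a
constant $C$ such that $|\eta|\le Cr^e$ for all unit normals
$(\xi,\eta)$ to $X$ near $y_0$.
\enddefinition

This is the usual splitting of $(b)$ into $(a)$ and $(b^\pi)$. Condition
$(a)$ with exponent $1$ is Verdier's condition $(w)$ \cite{V}.

Let $\Gr_j$ be the Grassmannian of subspaces of codimension $j$ in
$\bR^n$.

\definition{Definition 1.2} (Cf. \cite{N-T}.) A {\it wing} of codimension
$j$ at $y_0$ is a $C^1$ submanifold $W$ of codimension $j$ which contains
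a neighborhood of $y_0$ in $Y$. Thus $T_{y_0}W=P\times\bR^k$ for some
$P\in\Gr_j$, called the {\it direction} of $W$. The wing $P\times\bR^k$
itself is called {\it linear}.

We say that $W$ is {\it $(b)$-regular} at $y_0$ if it is transverse to
$X$ near $y_0$ and $(X\cap W,Y)$ satisfies $(b)$ at $y_0$. We define
{\it $(a)$-regular} wings in the same way.

The pair $(X,Y)$ satisfies $(b^*)$ at $y_0$ if, for each $0\le j\le n-1$,
there is an open dense subset of $\Gr_j$ such that every wing with
direction in this subset is $(b)$-regular at $y_0$.
\enddefinition

Our counterexamples involve linear wings, and our positive results hold
for all $C^1$ wings. So the answer to the problem does not depend on the
degree of smoothness required of a wing.

\proclaim{Lemma 1.3} Let $W$ be a wing at $y_0$.
\roster
\item Suppose there are points of $X\cap W$ arbitrarily close to $y_0$ at
which $X$ and $W$ have normal vectors $(\xi,\eta)$ and $(\xi,\eta')$ with
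the same $\xi\ne0$. Then $W$ is not $(a)$-regular at $y_0$.
\item If $W$ is $(b)$-regular at $y_0$, then
$(r,y)\:X\cap W\to\bR\times\bR^k$ is a submersion near $y_0$.
\endroster
\endproclaim
\demo{Proof} Suppose $W$ is $(a)$-regular, and let $(u_0,T)$ be a limit
pair of $X\cap W$ at $y_0$. Then $dy$ maps $T$ onto $\bR^k$. If $W$ is
$(b)$-regular, then $(\langle u_0,dx\rangle,dy)$ maps $T$ onto
$\bR\times\bR^k$. Surjectivity is an open condition, and
$dr=\langle u,dx\rangle$. Hence $y$, respectively $(r,y)$, has no
critical points on $X\cap W$ near $y_0$. This proves (2).

Now consider a point as in (1). If $\eta=\eta'$, then $W$ is not
transverse to $X$ there. If $W$ is transverse to $X$ there, then
$(0,\eta-\eta')$ is a nonzero normal vector to $X\cap W$, so the point is
critical for $y$. This proves (1).
\qed\enddemo

Suppose from now on in this section that $X$ is subanalytic. After
restricting to a small ball, all the sets we form are definable in the
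o-minimal structure of globally subanalytic sets. We use freely the
dimension theory of such sets, analytic cell decomposition, definable
choice, curve selection and the \L ojasiewicz inequality; see
\cite{D-M}.

Let $\Cal C$ be the set of triples $(p,u(p),\nu)$, where $p\in X$ and
$\nu$ is a unit normal to $X$ at $p$. Let $E$ be the part of the closure
of $\Cal C$ which lies over $Y$, and let $E_y$ be its fiber over $y$.
Then $E_y$ is a compact subanalytic set. It consists of the pairs
$(u,\nu)$ such that $\nu$ is a unit vector orthogonal to $T$ for some
limit pair $(u,T)$ at $y$. Therefore $(b)$ holds at $y$ iff $E_y$ is
contained in
$$
I=\{(u,(\xi,0)):|u|=|\xi|=1,\ \langle u,\xi\rangle=0\}.\tag 1.4
$$

The space $E$ is the real counterpart of the exceptional divisor studied
by L\^e and Teissier \cite{L-T}. Testing sections against such joint
limits is a known technique: see \cite{G-T-W, \S3} for sections
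transverse to $Y$, and \cite{O-T}, \cite{O} for dimension criteria
concerning wings. We include a proof of the form we need.

\proclaim{Proposition 1.5} Suppose $X$ is subanalytic, $(b)$ holds at
$y_0$, and $\dim E_{y_0}\le n-2$. Then $(b^*)$ holds at $y_0$.
\endproclaim
\demo{Proof} The case $j=0$ is $(b)$ itself. For $1\le j\le n-1$, let
$B_j$ be the set of $P\in\Gr_j$ such that $u\in P\subseteq\xi^\perp$ for
some $(u,(\xi,0))\in E_{y_0}$. It is compact and subanalytic. For fixed
$(u,\xi)$, these $P$ form a Grassmannian of dimension $(j-1)(n-j-1)$.
Hence
$$
\dim B_j\le n-2+(j-1)(n-j-1)=j(n-j)-1,
$$
and the complement of $B_j$ is open and dense.

Let $W$ have direction $P\notin B_j$, and let $p_i\in X\cap W$ tend to
$y_0$. Passing to a subsequence, we obtain a limit pair $(u_0,T)$ of $X$.
Since $W$ is $C^1$ and contains $Y$ near $y_0$, we have $u_0\in P$. A
unit vector orthogonal to both $T$ and $P\times\bR^k$ would then put $P$
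in $B_j$. So these two spaces are transverse. It follows that $W$ is
transverse to $X$ at $p_i$ for large $i$, and that $T_{p_i}(X\cap W)$
tends to $T\cap(P\times\bR^k)$. This space contains $(u_0,0)$ and
$\{0\}\times\bR^k$. Thus $W$ is $(b)$-regular at $y_0$.
\qed\enddemo

\head \S 2. A class of Whitney regular hypersurfaces
\endhead

Let $n\ge3$, write $x=(x',x_n)$, and let $e_1,\dots,e_n$ be the standard
basis of $\bR^n$. The construction depends on an integer $N\ge2$, an
analytic function $\delta\:Y\to[0,1/10]$, and a polynomial $s(x,y)$. We
assume that $s$ is homogeneous in $x$ of degree $m=1$ or $m=3$, and that
$$
|\partial s/\partial x_n|\le|\nabla_{x'}s|.\tag 2.1
$$
For $x\ne0$ put $\sigma=s/r^m=s(u,y)$ and
$$
D=\delta^{2N-4}\sigma^2+\delta^{2N}+r^2,\qquad
h=\frac{r\,\delta^{2N-1}\sigma}{D},\qquad \Phi=x_n-h,
$$
where $\delta^0=1$. Let $X=\{x\ne0,\ \Phi=0\}$. Then $V=X\cup Y$ is the
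zero set of
$$
F=r^{2m}D\Phi
=x_n\bigl(\delta^{2N-4}s^2+\delta^{2N}r^{2m}+r^{2m+2}\bigr)
-\delta^{2N-1}r^{m+1}s.\tag 2.2
$$
Since $m$ is odd, $F$ is a polynomial in $x$, $y$ and $\delta$.

The geometry is as follows. If $\delta(y)=0$, then $V_y$ is the
hyperplane $x_n=0$. If $\delta(y)$ is small and positive, the link of the
tangent cone of $V_y$ has a ridge along $\sigma=0$. Its height is of
order $\delta$, and its width, measured by $\sigma$, is of order
$\delta^2$. The term $r^2$ in $D$ flattens the ridge as $r$ grows beyond
$\delta^N$. So the steep part of $V_y$ stays very close to $x=0$, and it
can turn rapidly with $y$ while its points move only slowly. The next
proposition makes this precise.

\proclaim{Proposition 2.3} The set $X$ is an analytic submanifold of
codimension one whose closure contains $Y$, and $|u_n|\le\delta/2$ on $X$.
At every point of $Y$, the pair $(X,Y)$ satisfies $(b)$, and also $(a)$
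with exponent $1-1/N$.

If $\delta(y_0)>0$, then the vectors $u_0$ occurring in limit pairs
$(u_0,T)$ at $y_0$ form a set of dimension at most $n-2$, and $u_0$
determines $T$.
\endproclaim
\demo{Proof} We will use the inequalities
$$
2\delta^{2N-2}|\sigma|\le D,\qquad
\delta^i\,r^{2-i/N}\le\max(\delta^{2N},r^2)\le D
\quad(0\le i\le2N).\tag 2.3.1
$$
The first gives $|h|\le\delta r/2$. Hence $|u_n|\le\delta/2$ on $X$. Also
$\Phi$ has opposite signs at $(\pm re_n,y)$, so $X_y$ meets every sphere
centered at $0$. Thus $Y$ lies in the closure of $X$.

First regard $h$ as a function of $s$, $r$ and $\delta$. Then
$h=\delta^{2N-1}r^{m+1}s/K$, where $K$ is the expression in parentheses
in (2.2). Denote its partial derivatives in these variables by $h_s$ and
$h_r$. Since $0\le r\,\partial K/\partial r\le(2m+2)K$, we have
$|h_r|\le(m+1)|h|/r$. Therefore
$$
\nabla_x\Phi=e_n-h_s\nabla_xs-h_ru,\qquad |h_r|\le2\delta.\tag 2.3.2
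$$
By (2.1), every multiple of $\nabla_xs$ is at distance at least
$1/\sqrt2$ from $e_n$. So
$$
|\nabla_x\Phi|\ge1/\sqrt2-1/5>1/2,\tag 2.3.3
$$
and $X$ is a submanifold.

Next regard $h$ as a function of $\sigma$, $r$ and $\delta$. As $\sigma$
is constant on rays, $\langle x,\nabla_x\Phi\rangle=\Phi+2r^2h/D$. By
(2.3.1) with $i=1$, we have on $X$
$$
|\langle u,\nabla_x\Phi\rangle|\le\delta r^2/D\le r^{1/N}.\tag 2.3.4
$$
By (2.3.1) with $i=2N-1$,
$$
\left|\frac{\partial h}{\partial\sigma}\right|
=\frac{r\delta^{2N-1}\,|D-2\delta^{2N-4}\sigma^2|}{D^2}
\le\frac{r\delta^{2N-1}}D\le r^{1-1/N}.\tag 2.3.5
$$
Since $0\le\delta\,\partial D/\partial\delta\le2ND$, we also have
$$
\left|\frac{\partial h}{\partial\delta}\right|
=\frac{r\delta^{2N-2}|\sigma|}{D}
\left|2N-1-\frac\delta D\frac{\partial D}{\partial\delta}\right|\le Nr.
$$
The gradients $\nabla\delta$ and $\nabla_y\sigma=(\nabla_ys)(u,y)$ are
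bounded when $y$ stays in a compact set. Hence
$|\nabla_y\Phi|\le Cr^{1-1/N}$ near any point of $Y$. Together with
(2.3.3) and (2.3.4), this shows that the unit normals to $X$ satisfy
$$
|\eta|\le2Cr^{1-1/N},\qquad|\langle u,\xi\rangle|\le2r^{1/N}.
$$
This proves $(b)$, and $(a)$ with exponent $1-1/N$.

Finally suppose $\delta(y_0)>0$. Then $\Phi=r\psi(u,r,y)$, where
$\psi=u_n-\delta^{2N-1}\sigma/D$ is analytic near
$S^{n-1}\times\{0\}\times\{y_0\}$. Every $u_0$ is a zero of
$\psi(\cdot,0,y_0)$. This function does not vanish at $e_n$, so its zero
set has dimension at most $n-2$. Moreover $\nabla_x\Phi$ is the sum of
the spherical gradient of $\psi$ and $(\psi+r\,\partial\psi/\partial r)u$,
so it extends continuously to $r=0$ as a function of $(u,r,y)$. By
(2.3.3) its value $\xi$ at $(u_0,0,y_0)$ is not zero, and
$T=\xi^\perp\times\bR^k$.
\qed\enddemo

Along the middle of the ridge the tangent hyperplanes of the fibers can
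be written down exactly.

\proclaim{Lemma 2.4} Suppose $\delta=\delta(y)>0$, and let $u$ be a unit
vector with $u_n=s(u,y)=0$. Given $\lambda>\delta$, define $r>0$ by
$r^2=\delta^{2N-1}(\lambda-\delta)$. Then $(ru,y)\in X$ and
$$
\nabla_x\Phi(ru,y)=e_n-\lambda^{-1}\nabla_xs(u,y).
$$
\endproclaim
\demo{Proof} At this point $x_n=h=h_r=0$, and
$$
h_s=\frac{\delta^{2N-1}r^{1-m}}{\delta^{2N}+r^2}=\frac{r^{1-m}}\lambda,
\qquad \nabla_xs(ru,y)=r^{m-1}\nabla_xs(u,y).
$$
Now apply (2.3.2).
\qed\enddemo

\head \S 3. A hypersurface with no regular wing of codimension one
\endhead

We now let the ridge revolve as $y$ goes around the origin of a plane.
Take $n=3$, $k=2$ and $m=1$. Write
$y=\rho(\cos\vartheta,\sin\vartheta)$, and let $Y$ be the disc
$\rho<1/2$. Put
$$
\delta=\rho^4,\qquad
s=(y_1^2-y_2^2)x_1+2y_1y_2x_2+(y_1^2+y_2^2)x_3
=\rho^2\langle x,\omega+e_3\rangle,
$$
where $\omega=(\cos2\vartheta,\sin2\vartheta,0)$. Condition (2.1) holds,
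and $F$ is a polynomial. For $N=2$ it gives the equation in the
introduction. The term $e_3$ tilts the ridge, so that vertical planes are
no exception in the theorem below.

\proclaim{Theorem 3.1} Let $N\ge2$, and let $V=X\cup Y$ be the
hypersurface just defined. At every point of $Y$ the pair $(X,Y)$
satisfies $(b)$, and $(a)$ with exponent $1-1/N$. Nevertheless:
\roster
\item for every plane $P$ through $0$ in $\bR^3$, the wing $P\times\bR^2$
is not $(a)$-regular at $0$, and it is a limit at $0$ of tangent
hyperplanes to $X$;
\item for every such $P$ there are $y$ arbitrarily close to $0$ for which
the germs $(V_y\cap P,0)$ and $(V_0\cap P,0)$ are not homeomorphic;
\item no $C^1$ wing of codimension one is $(b)$-regular at $0$.
\endroster
In particular $(b^*)$ fails at $0$.
\endproclaim

A wing which missed $X$ would be regular for trivial reasons, so we begin
by excluding this.

\proclaim{Lemma 3.2} Let $y\ne0$. Every $C^1$ surface through the origin
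of $\bR^3$ meets $X_y$ arbitrarily close to the origin.
\endproclaim
\demo{Proof} We have $F(\cdot,y)=F_3+x_3r^4$, where $F_3$ is the cubic
form
$$
F_3=\delta^{2N-4}x_3s^2-\delta^{2N-1}r^2(s-\delta x_3).
$$
Let $P$ be the tangent plane of the surface at the origin. Suppose $F_3$
vanishes on $P$. The restriction of $r^2$ to $P$ is irreducible over
$\bR$, so it cannot divide a nonzero product of linear forms. Hence
$x_3s^2$ and $s-\delta x_3$ both vanish on $P$, and so $x_3=s=0$ on $P$.
This is impossible, since these linear forms are independent.

Being odd, $F_3$ therefore takes both signs on $P$. So $F(\cdot,y)$ takes
both signs on each small punctured disc about the origin in the surface.
Such a punctured disc is connected, so it contains a zero of $F(\cdot,y)$.
\qed\enddemo

\demo{Proof of the Theorem} The first assertion is Proposition 2.3. Note
that $V_0$ is the plane $x_3=0$.

We prove (1) and (2) together. Suppose first that $P=V_0$. Then
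$\nabla_x\Phi=e_3$ at all points of $X_0$, so Lemma 1.3 applies. For
$y\ne0$ the set $V_y\cap P$ is the line $x_3=s=0$, which gives (2).

Any other $P$ is orthogonal to a vector $\omega+ce_3$, where $\omega$ is
a unit vector orthogonal to $e_3$ and $c\le0$. Let $y$ tend to $0$ along
a half-line corresponding to this $\omega$, and put
$\lambda=(1-c)\rho^2$. Then $\lambda>\delta$. Let $u$ be a unit vector
orthogonal to $\omega$ and $e_3$, so that $u\in P$ and $u_3=s(u,y)=0$.
Lemma 2.4 gives points $(ru,y)\in X$, tending to $0$, at which
$$
\nabla_x\Phi=e_3-\frac{\omega+e_3}{1-c}=-\frac{\omega+ce_3}{1-c}.
$$
This vector is normal to $P$, so Lemma 1.3 applies again. In both cases
the tangent hyperplanes to $X$ at the points found tend to
$P\times\bR^2$, because $(X,Y)$ satisfies $(a)$. This proves (1).

For the same $y$ we have $s=\lambda x_3$ on $P$. So the restriction of
$F(\cdot,y)$ to $P$ is
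$$
x_3(Q+r^4),\qquad
Q=\delta^{2N-4}\lambda^2x_3^2-\delta^{2N-1}(\lambda-\delta)r^2.
$$
The quadratic form $Q$ is negative on the line $P\cap\{x_3=0\}$. For
small $\rho$ it is positive on the perpendicular line in $P$, since
$\delta^3/\lambda\to0$. By the Morse lemma, $Q+r^4=0$ consists near the
origin of two smooth branches, transverse to each other and to the line
$x_3=0$. Thus $(V_y\cap P,0)$ has six half-branches, while
$(V_0\cap P,0)$ has two. This proves (2).

We turn to (3). Write $W=\{G=0\}$ near $0$, where $G$ is $C^1$,
$G(0,y)=0$, and $\nabla G(0)=(\zeta,0)$ with $|\zeta|=1$. Suppose $W$ is
$(b)$-regular at $0$. By Lemma 1.3, $(r,y)$ is a local diffeomorphism on
the three-dimensional manifold $X\cap W$ near $0$. Hence
$$
\Delta=\det(u,\nabla_x\Phi,\nabla_xG)
$$
does not vanish there. For small $\epsilon$ the map $(r,y)$ is also
proper over $B_\epsilon=(0,\epsilon)\times\{|y|<\epsilon\}$, so it is a
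covering of this convex set. The covering is not empty, by Lemma 3.2
applied to $W_y$. Choose a continuous section
$$
(r,y)\mapsto(r\,u(r,y),y)\in X\cap W.
$$
Replacing $G$ by $-G$ if necessary, we may assume that $\Delta>0$ along
the section. We will find three points on it where this cannot hold
simultaneously.

Put $\beta(u)=\det(u,e_3,\zeta)$. We claim that $\beta(u(r,y))$ has a
limit $\beta_0$ as $(r,y)\to0$, and that
$$
\beta_0^2+\zeta_3^2=1.\tag 3.3
$$
If $\zeta=\pm e_3$, then $\beta=0$ and the claim is clear. Otherwise,
note that $u_3\to0$ by Proposition 2.3, and that
$\langle u,\zeta\rangle\to0$ because $G(x,y)=\langle x,\zeta\rangle+o(r)$.
So $u(r,y)$ can accumulate only at the two unit vectors parallel to
$e_3\times\zeta$. Since each $B_\epsilon$ is connected, it converges to
one of them. Then $|\beta_0|=|e_3\times\zeta|$, which is (3.3).

The vector $u'=(u_1,u_2)$ does not vanish along the section, so it has a
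continuous argument $\theta$ on $B_\epsilon$. Fix a small $\rho>0$, take
$r=\delta^N$, and let $\vartheta$ run from $0$ to $2\pi$. The function
$\theta$ returns to its initial value, so $\alpha=\theta-2\vartheta$
changes by $-4\pi$. Hence, for some integer $l$, there are subintervals
of $[0,2\pi]$ which $\alpha$ maps onto $[2\pi l-\pi,2\pi l]$ and onto
$[2\pi l,2\pi l+\pi]$. Now
$$
\sigma=\rho^2(|u'|\cos\alpha+u_3),\qquad|u_3|\le1/20.
$$
So $\sigma\ge\rho^2/2$ where $\cos\alpha=1$, and $\sigma<0$ where
$\cos\alpha=-1$. Thus $\sigma$ has a zero in each of the two
subintervals. At such a zero $x_3=h=0$, and therefore $\cos\alpha=0$. We
obtain three points $p^0$, $p^+$, $p^-$ of the section, depending on
$\rho$, such that
$$
\sigma\ge\rho^2/2\ \text{ at }p^0,\qquad
u_3=\sigma=0\ \text{ and }\ \omega=\pm e_3\times u\ \text{ at }p^\pm.
$$

At $p^0$, (2.3.5) gives $|h_s|\le\delta^{2N-1}/D\le\delta^3/\sigma^2
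\le4\rho^8$. By (2.3.2), $\nabla_x\Phi(p^0)\to e_3$ as $\rho\to0$. So
$\Delta(p^0)\to\beta_0$, and $\beta_0\ge0$.

At $p^\pm$, Lemma 2.4 applies with $\lambda=2\delta$. It gives
$$
2\rho^2\nabla_x\Phi=2\rho^2e_3-(\omega+e_3).
$$
For a unit vector $u$ orthogonal to $e_3$ we have
$\det(u,e_3\times u,\zeta)=\zeta_3$. Hence
$2\rho^2\Delta(p^\pm)\to\mp\zeta_3-\beta_0$. Both limits are nonnegative,
so $\beta_0\le-|\zeta_3|$.

It follows that $\beta_0=\zeta_3=0$, which contradicts (3.3).
\qed\enddemo

\remark{Remark} Since $N$ is arbitrary, for no $e<1$ does $(b)$ together
with $(a)$ with exponent $e$ imply $(b^*)$. For $e=1$ the implication is
the theorem of \cite{N-T}.

In the language of stratified Morse theory \cite{G-M}, part (1) says that
every covector conormal to $Y$ at $0$ is degenerate. So the origin is
never a critical point of a Morse function for this Whitney
stratification. Part (2) may be compared with the theorem of Nguyen and
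Valette \cite{Ng-V} that the local Lipschitz--Killing curvatures, which
are obtained by averaging over sections, are continuous along subanalytic
Whitney strata.
\endremark

\head \S 4. The set of points where $(b^*)$ fails
\endhead

In the example two parameters were used, one to lower the ridge and one
to move it. The next theorem shows that two are always needed. For $k=1$
it gives the result of Navarro Aznar and Trotman.

\proclaim{Theorem 4.1} Suppose $X$ is subanalytic. The points of $Y$ at
which $(b)$ holds and $(b^*)$ fails lie in a subanalytic subset of $Y$ of
dimension at most $k-2$. In particular, there are no such points if
$k\le1$.
\endproclaim

The proof is a real form of the specialization argument for conormal
spaces used in the complex case (cf. \cite{L-T}). It relies on
Paw\l ucki's Puiseux theorem with parameters \cite{P1}, in the following
form. Let $A$ be an analytic cell, and let $\gamma$ be a bounded,
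globally subanalytic map on $A\times(0,1)$. Then there are a nonempty
open set $A'\subseteq A$, an integer $l\ge1$ and an $\epsilon>0$ such
that $\gamma(a,\tau^l)$, for $a\in A'$ and $0<\tau<\epsilon$, is the
restriction of an analytic map on $A'\times(-\epsilon,\epsilon)$.

\demo{Proof} Let $\Sigma$ be the subanalytic set of $y$ such that
$E_y\subseteq I$ and $\dim E_y\ge n-1$. By Proposition 1.5 it contains
the points in question. Suppose it is not empty. Since
$\dim\Cal C=n+k-1$ and $E$ lies in the frontier of $\Cal C$, we have
$\dim E\le n+k-2$. Hence $\dim\Sigma\le k-1$. We assume that equality
holds, and derive a contradiction.

By cell decomposition there are analytic cells $S\subseteq\Sigma$ and
$A\subseteq E$ such that $\dim S=k-1$ and $y\:A\to S$ is a submersion
with fibers of dimension $n-1$. By definable choice there is a
subanalytic map $\gamma\:A\times(0,1)\to\Cal C$ with $|\gamma(a,t)-a|<t$.
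Paw\l ucki's theorem gives an analytic map $\Psi$ on
$A'\times(-\epsilon,\epsilon)$ such that
$$
\Psi(a,0)=a,\qquad\Psi(a,\tau)\in\Cal C\quad\text{for }\tau>0.
$$
We regard the components $x,y,u,\xi,\eta$ of $\Psi$ as functions of
$(a,\tau)$. The function $r=\langle x,u\rangle$ is analytic. For $\tau>0$
it is positive and $x=ru$.

Shrink the domain about a suitable point of $A'\times\{0\}$. We may then
choose analytic coordinates $v_1,\dots,v_k$ on $Y$ in which
$S=\{v_k=0\}$. We may also assume that $r=\tau^ir_1$ with $r_1$ nowhere
zero, and that $v_k(y)$ is either identically zero or of the form
$\tau^jw$, with $j\ge1$ and $w$ nowhere zero. In the second case we
replace the coordinate $\tau$ by $\tau|w|^{1/j}$, which changes $r_1$
only by a unit. In both cases $v_k(y)$ is now a function of $\tau$ alone.

The functions $v_1(y),\dots,v_{k-1}(y),\tau$ have independent
differentials along $\tau=0$. Complete them to a local coordinate system
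by functions $z_1,\dots,z_{n-1}$. If $\partial$ is any of the derivations
$\partial/\partial z_1,\dots,\partial/\partial z_{n-1}$, then
$\partial y=0$ and $\partial\tau=0$. For $\tau>0$ the vector
$(\partial x,\partial y)$ is tangent to $X$, so
$\langle\xi,\partial x\rangle=0$. Dividing by $r$ gives
$$
\langle\xi,\partial u\rangle
=-\frac{\partial r_1}{r_1}\,\langle\xi,u\rangle.
$$
This persists at $\tau=0$, where the right hand side vanishes because
$E_y\subseteq I$ for $y\in S$.

Thus an open piece of a fiber of $A\to S$ is an $(n-1)$-dimensional
submanifold of $I$ on which the form $\langle\xi,du\rangle$ vanishes. But
$I$ is the unit cotangent bundle of $S^{n-1}$, of dimension $2n-3$, and
$\langle\xi,du\rangle$ is its contact form. Its integral submanifolds
have dimension at most $n-2$, a contradiction.
\qed\enddemo

For algebraic subsets of $Y$, the codimension is the only restriction.

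\proclaim{Theorem 4.2} Let $k\ge2$ and $2\le d<n$, and let
$Y=\{0\}\times\bR^k$. Let $Z\subset Y$ be a nonempty real algebraic set
of dimension at most $k-2$. There is a real algebraic set
$V\subset\bR^n\times\bR^k$ containing $Y$ such that $X=V-Y$ is an
analytic submanifold of dimension $k+d$, dense in $V$, and:
\roster
\item $(X,Y)$ satisfies $(b)$ at every point of $Y$;
\item $(X,Y)$ satisfies $(b^*)$ at every point of $Y-Z$;
\item for each $1\le j\le d-1$ there is an open dense set of $P\in\Gr_j$
for which $P\times\bR^k$ is not $(a)$-regular at any point of $Z$.
\endroster
\endproclaim

We first construct a substitute for the polar angle of Section 3.

\proclaim{Lemma 4.3} There are a polynomial map
$q=(q_1,q_2)\:\bR^k\to\bR^2$ and a rational function
$\delta\:\bR^k\to[0,1/10]$, with positive denominator and with zero set
$Z$, which have the following property. For every $z\in Z$ and every
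nonzero $c\in\bR^2$ there are points $y_i\notin Z$ tending to $z$ such
that
$$
q(y_i)=\mu_ic,\qquad\mu_i>0,\qquad\mu_i\to0,\qquad\delta(y_i)/\mu_i\to0.
$$
\endproclaim
\demo{Proof} Let $g\ge0$ be a polynomial with zero set $Z$. Choose a
vector $v$ at which the homogeneous part of $g$ of top degree is not
zero. Every line parallel to $v$ meets $Z$ in a finite set. The
semialgebraic set $Z+\bR v$ has dimension at most $k-1$, so some nonzero
polynomial $f$ vanishes on it. Choose an integer $M>\deg f$ and put
$w=f+\sqrt{-1}\,g^M$. Off $Z$ this function has a continuous argument
with values in $(0,\pi)$.

Fix $z\in Z$. On the line $z+\bR v$ the argument is $\pi/2$, except at
finitely many points. On a line through $z$ on which $fg$ is not
identically zero, $g^M/f$ tends to $0$ at $z$. So along a half-line the
argument tends to $0$ or to $\pi$. The complement of $Z$ in any open ball
about $z$ is connected, because $Z$ has codimension at least two. Hence
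the values of $\arg w$ on this complement include an interval of length
$\pi/2$, and $w^5$ takes every direction there.

Now put
$$
q_1+\sqrt{-1}\,q_2=w^5,\qquad\delta=\frac{g^{5M+1}}{10(1+g^{5M+1})}.
$$
Then $q$ vanishes on $Z$. Off $Z$ we have $|q|\ge g^{5M}$, so
$\delta/|q|\le g$. The lemma follows.
\qed\enddemo

\demo{Proof of Theorem 4.2} Suppose first that $n=d+1$. Apply the
construction of Section 2 with any $N\ge2$, with $\delta$ as in Lemma
4.3, and with
$$
s=x_1\bigl(q_1(y)|x'|^2-q_2(y)x_1^2\bigr).
$$
Here $m=3$, and (2.1) holds since $s$ does not involve $x_n$. Clearing
the denominators in (2.2) shows that $V$ is algebraic. Proposition 2.3
gives (1). It also gives $\dim E_y\le n-2$ for $y\notin Z$, so (2)
follows from Proposition 1.5.

Let $1\le j\le d-1$, and let $P\in\Gr_j$ not be contained in
$\bR^d=\{x_n=0\}$. Put $P'=P\cap\bR^d$. There is a unique $v\in\bR^d$
orthogonal to $P'$ such that $P=P'\oplus\bR(v+e_n)$. Write $e_1=e'+e''$,
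with $e'\in P'$ and $e''\perp P'$. We consider those $P$ for which
$$
e'\ne0\qquad\text{and}\qquad v_1=\langle v,e''\rangle\ne0.
$$
They form an open dense set. Indeed $1\le\dim P'=d-j\le d-1$, so $e'$ and
$e''$ are both nonzero for generic $P'$, while $v$ can be any vector of
$\bR^d$ orthogonal to $P'$.

Fix such a $P$ and a point $z\in Z$. Put $u=e'/|e'|\in P$ and
$\kappa=|e'|^2$, so that $u_1^2=\kappa$ and $u_1u=e'$. Apply Lemma 4.3
with $c=-v_1(\kappa,1)$. At the resulting points $y_i$ we have
$$
s=-\mu_iv_1x_1(\kappa|x'|^2-x_1^2),
$$
and hence
$$
s(u,y_i)=0,\qquad\nabla_xs(u,y_i)=2\mu_i\kappa v_1e''.
$$
For large $i$ the number $\lambda_i=2\mu_i\kappa v_1^2$ exceeds
$\delta(y_i)$. Lemma 2.4 gives points $(r_iu,y_i)\in X$, tending to $z$,
at which
$$
\nabla_x\Phi=e_n-e''/v_1.
$$
This vector is orthogonal to $P'$ and to $v+e_n$, hence to $P$. Lemma 1.3
now gives (3).

If $n>d+1$, we construct $V$ in $\bR^{d+1}\times\bR^k$ and include
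$\bR^{d+1}$ in $\bR^n$. Property (1) is unchanged. At $y\notin Z$ the
vectors $u_0$ form a set of dimension at most $d-1$. Each of them
determines $T$, and the unit normals to $T$ form a sphere of dimension
$n-d-1$. So $\dim E_y\le n-2$, and (2) holds.

For (3), take $P$ transverse to $\bR^{d+1}$ and such that
$P\cap\bR^{d+1}$ is in the set found above. These $P$ form an open dense
set, since $P\mapsto P\cap\bR^{d+1}$ is continuous and open. A linear
form on $\bR^{d+1}$ which vanishes on $P\cap\bR^{d+1}$ extends to a form
on $\bR^n$ which vanishes on $P$. Extending $d_x\Phi$ in this way at the
points $(r_iu,y_i)$ gives normal vectors to which Lemma 1.3 applies.
\qed\enddemo

It remains to consider $d=1$. Here the point is that there are only
finitely many limits of secant lines. This is known from the work of
Hironaka \cite{H} and Paw\l ucki \cite{P2}; we give a short direct proof.

\proclaim{Proposition 4.4} Suppose $X$ is subanalytic, $\dim X=k+1$, and
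$X\cup Y$ is closed in a neighborhood of $y_0$. If $(b)$ holds at $y_0$,
then so does $(b^*)$.
\endproclaim
\demo{Proof} Take $y_0=0$. By Lemma 1.3, applied to the wing of
codimension zero, $(r,y)$ is a local diffeomorphism on $X$ near $0$. It
is proper over $(0,\epsilon)\times\{|y|<\epsilon\}$ for small $\epsilon$.
So near $0$ the manifold $X$ is a finite union of sheets $x=r\,u(r,y)$,
with $u$ subanalytic and $C^1$. We show that on each sheet $u$ has a
limit at $0$.

The tangent space to a sheet is the graph of the linear map $r\,du$ over
$\bR u\times\bR^k$, with values in $u^\perp$. By $(b)$ and equality of
dimensions, every limit pair has $T=\bR u_0\times\bR^k$. Thus
$r\,du\to0$, and the \L ojasiewicz inequality gives
$$
r\,|du|\le C(r+|y|)^e\qquad\text{for some }e>0.
$$
Let $(r(t),y(t))$ be an analytic arc from the origin, with $r(t)>0$ for
$t>0$. For small $t>0$ we have $r\ge t^M$ for some $M$, and
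$r+|y|=O(t)$. Put $R=\sqrt t$. Integrating from $(r,y)$ to $(R,y)$, and
then to $(R,0)$, we get
$$
|u(r,y)-u(R,0)|\le C'\bigl(R^e\log(R/r)+|y|/R\bigr)\longrightarrow0.
$$
The bounded subanalytic function $u(R,0)$ of one variable has a limit as
$R\to0$. So $u$ has the same limit along all analytic arcs, and by curve
selection it converges.

Hence only finitely many $u_0$ occur in limit pairs. By (1.4), $E_0$ lies
in finitely many spheres of dimension $n-2$, and Proposition 1.5 applies.
\qed\enddemo

\proclaim{Corollary 4.5} Let $k\ge0$ and $1\le d\le n$. The following are
equivalent:
\roster
\item in every subanalytic Whitney stratification of a closed subset of
$\bR^{n+k}$, every pair of adjacent strata $(X,Y)$ of dimensions $k+d$
and $k$ satisfies $(b^*)$ at all points of $Y$;
\item $k\le1$, or $d=1$, or $d=n$.
\endroster
In particular, all subanalytic Whitney stratifications of closed subsets
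of $\bR^l$ satisfy $(b^*)$ iff $l\le4$.
\endproclaim
\demo{Proof} If (2) fails, Theorem 4.2 with $Z=\{0\}$ shows that (1)
fails. If $k\le1$, then (1) follows from Theorem 4.1. If $d=n$, then $X$
is open and $E$ is empty, so Proposition 1.5 applies.

If $d=1$, the strata in the frontier of $X$ have dimension at most $k$.
By the frontier condition, those other than $Y$ have no point of $Y$ in
their closure. So $X\cup Y$ is closed near each point of $Y$, and
Proposition 4.4 applies.

Finally, (2) fails exactly when $k\ge2$ and $2\le d<n$. This is possible
with $n+k=l$ iff $l\ge5$.
\qed\enddemo

\Refs
\widestnumber\key{G-T-W}

\ref\key B-T \by H. Brodersen and D. Trotman
\paper Whitney $(b)$-regularity is weaker than Kuo's ratio test for real
algebraic stratifications
\jour Math. Scand. \vol 45 \yr 1979 \pages 27--34\endref

\ref\key D-M \by L. van den Dries and C. Miller
\paper Geometric categories and o-minimal structures
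\jour Duke Math. J. \vol 84 \yr 1996 \pages 497--540\endref

\ref\key G-T-W \by T. Gaffney, D. Trotman and L. Wilson
\paper Equisingularity of sections, $(t^r)$ condition, and the integral
closure of modules
\jour J. Algebraic Geom. \vol 18 \yr 2009 \pages 651--689\endref

\ref\key G-M \by M. Goresky and R. MacPherson
\book Stratified Morse theory \publ Springer \yr 1988\endref

\ref\key H \by H. Hironaka
\paper Normal cones in analytic Whitney stratifications
\jour Publ. Math. IH\'ES \vol 36 \yr 1969 \pages 127--138\endref

\ref\key J-N-T \by D. Juniati, L. Noirel and D. Trotman
\paper Whitney, Kuo-Verdier and Lipschitz stratifications for the
surfaces $y^a=z^bx^c+x^d$
\paperinfo arXiv:1701.05102\endref

\ref\key L-T \by L\^e D. T. and B. Teissier
\paper Limites d'espaces tangents en g\'eom\'etrie analytique
\jour Comment. Math. Helv. \vol 63 \yr 1988 \pages 540--578\endref

\ref\key N \by V. Navarro Aznar
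\paper Conditions de Whitney et sections planes
\jour Invent. Math. \vol 61 \yr 1980 \pages 199--225\endref

\ref\key N-T \by V. Navarro Aznar and D. Trotman
\paper Whitney regularity and generic wings
\jour Ann. Inst. Fourier \vol 31 \issue 2 \yr 1981 \pages 87--111\endref

\ref\key Ng-V \by N. Nguyen and G. Valette
\paper Whitney stratifications and the continuity of local Lipschitz
Killing curvatures
\paperinfo arXiv:1507.01262\endref

\ref\key O \by P. Orro
\paper Tangentes limites, c\^one de Whitney et r\'egularit\'e par
intersection
\jour Ann. Inst. Fourier \vol 40 \yr 1990 \pages 739--756\endref

\ref\key O-T \by P. Orro and D. Trotman
\paper On the regular stratifications and conormal structure of
subanalytic sets
\jour Bull. London Math. Soc. \vol 18 \yr 1986 \pages 185--191\endref

\ref\key P1 \by W. Paw\l ucki
\paper Le th\'eor\`eme de Puiseux pour une application sous-analytique
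\jour Bull. Polish Acad. Sci. Math. \vol 32 \yr 1984
\pages 555--560\endref

\ref\key P2 \by W. Paw\l ucki
\paper Quasi-regular boundary and Stokes' formula for a subanalytic leaf
\inbook Seminar on Deformations, Lecture Notes in Math. 1165
\publ Springer \yr 1985 \pages 235--252\endref

\ref\key Te1 \by B. Teissier
\paper Introduction to equisingularity problems
\inbook Algebraic Geometry (Arcata, 1974), Proc. Sympos. Pure Math. 29
\publ Amer. Math. Soc. \yr 1975 \pages 593--632\endref

\ref\key Te2 \by B. Teissier
\paper Vari\'et\'es polaires II. Multiplicit\'es polaires, sections
planes, et conditions de Whitney
\inbook Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961
\publ Springer \yr 1982 \pages 314--491\endref

\ref\key T-V \by D. Trotman and G. Valette
\paper On the local geometry of definably stratified sets
\paperinfo arXiv:1701.05087\endref

\ref\key V \by J.-L. Verdier
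\paper Stratifications de Whitney et th\'eor\`eme de Bertini--Sard
\jour Invent. Math. \vol 36 \yr 1976 \pages 295--312\endref

\endRefs
\enddocument
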